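\documentclass{amsart}
\usepackage{amssymb, amsmath, a4wide}
\usepackage{hyperref}

\DeclareMathOperator\ord{ord}
\DeclareMathOperator\sing{Sing}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title{Singularities of analytic compactifications of $\cc^2$ via adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mondal's theorem on the singular points and the curves at infinity of normal analytic compactifications of $\cc^2$. The original proof uses Puiseux series, key polynomials, normal forms under automorphisms of the plane, and explicit resolution graphs. We replace these by one weighted blow-up and one intersection computation with the divisor of $dx \wedge dy$.
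\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

This note concerns {\em compactifications} of $\cc^2$, that is, connected compact normal analytic surfaces with a given open subset which is biholomorphic to $\cc^2$ and whose complement is a curve. The irreducible components of the complement are the {\em curves at infinity}. Non-singular compactifications are understood through the work of Kodaira \cite{kodaira}, Ramanujam \cite{ramanujam} and Morrow \cite{morrow}; for the singularities of their curves at infinity see Brenton \cite{brenton}. Work on singular compactifications has mostly dealt with a single curve at infinity, see e.g.\ \cite{kojima-takahashi}, \cite{mondal-2}, \cite{sawahara} and the survey \cite{mondal-survey}. Our purpose is to give a simple proof of the following theorem of Mondal, which applies to every compactification. In the statement, {\em minimal} means that no curve at infinity is analytically contractible.

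\begin{thm}[{\cite[Theorem 1.1]{mondal-1}}] \label{main}
Let $C_1, \ldots, C_k$ be the curves at infinity on a compactification $\bar X$ of $\cc^2$.
\begin{enumerate}
\item \label{bound} $\bar X$ has at most $2k$ singular points.
\item \label{sandwich} With at most one exception, these points are sandwiched.\footnote{A normal surface germ is {\em sandwiched} \cite{spiv-sandwich} if it occurs on a surface $U$ which admits proper bimeromorphic morphisms $U'' \to U \to U'$ with $U'$ and $U''$ non-singular.}
\item \label{curves}
\begin{enumerate}
\item \label{curves-a} Every $C_j$ contains an open subset isomorphic to $\cc$, and so has at most one singular point.
\item \label{curves-b} Suppose $C_j$ has a singular point $Q$ which lies on no other $C_i$. This happens for at most one $j$, the surface $\bar X$ is singular at $Q$, and $\bigcup_{i \neq j} C_i$ is contractible. In particular $\bar X$ is then not minimal if $k \geq 2$.
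\end{enumerate}
\item \label{minimal} If $\bar X$ is minimal, then it has at most $k+1$ singular points, and some point $P \in \bar X$ has the following properties:
\begin{enumerate}
\item \label{minimal-a} $C_i \cap C_j = \{P\}$ whenever $i \neq j$;
\item \label{minimal-b} $C_j \setminus \{P\} \cong \cc$ for all $j$;
\item \label{minimal-c} $\bar X$ has at most $k$ singular points other than $P$;
\item \label{minimal-d} all of these are cyclic quotient singularities.
\end{enumerate}
\end{enumerate}
\end{thm}

The most demanding part of the proof in \cite{mondal-1} is assertion \eqref{curves-b}. There one attaches a Puiseux series to $C_j$ with the help of key polynomials, normalizes its initial exponent by polynomial automorphisms, and determines the minimal resolution of a compactification with one curve at infinity by a case analysis of the Euclidean algorithm \cite[Proposition 3.5, Lemma 3.11, Theorem 4.5, Corollary 4.9]{mondal-1}. Assertions \eqref{curves-a}, \eqref{minimal-b} and \eqref{minimal-d} are derived from the resolution graph of a plane branch \cite[Proposition 4.2, Remark 4.4]{mondal-1}. The later accounts \cite{mondal-survey}, \cite{mondal-2} rely on these results. For $k = 1$ the resolution can also be described by the method of Kojima and Takahashi \cite{kojima-takahashi} (see \cite[Section 3]{sawahara}), which uses Morrow's classification of boundary graphs.

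We compute no resolution graph and use no classification or normal form. Two observations take their place:
\begin{itemize}
\item Each $C_j$ is extracted from a non-singular surface by a single weighted blow-up. One chart of this blow-up supplies both the copy of $\cc$ and the cyclic quotient singularity (Lemma \ref{chart}).
\item If $\bar X$ were non-singular at the point $Q$ of assertion \eqref{curves-b}, then $dx \wedge dy$ would have a pole along $C_j$. Adjunction then leaves only the case of a non-singular compactification whose only curve at infinity is anticanonical, and this is numerically impossible (Proposition \ref{adjunction}).
\end{itemize}

\begin{rem}[Sources]
The framework is Mondal's. The comparison with $\pp^2$ through a tree of curves rooted at the line at infinity, the points $P$ and $P_j$ below, and the argument for assertion \eqref{sandwich} come from \cite[Section 5]{mondal-1} and \cite[Sections 3 and 4]{mondal-survey}. It is classical that a divisorial valuation is monomial at its last free center (cf.\ \cite{spiv-valuations}, \cite[Chapter 6]{fj-tree}). The invariants in Lemma \ref{invariants} are classical too (cf.\ \cite{ramanujam}). The order of $dx \wedge dy$ at infinity underlies the {\em thinness} of Favre and Jonsson \cite{fj-eigen}, and for $k = 1$ its sign is related to rationality of the singularities in \cite{mondal-2} and \cite{sawahara}. What we add is the use of these tools in place of the explicit analysis, above all in the proof of Proposition \ref{adjunction}. The other theorems of \cite{mondal-1} are neither used nor reproved here.
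\end{rem}

\subsection{Organization}
Section \ref{background} lists the classical results that we use and fixes a comparison of $\bar X$ with $\pp^2$. The two observations above are proved in Sections \ref{branch-section} and \ref{adjunction-section}, which are independent of each other. Theorem \ref{main} is deduced in Section \ref{proof-section}.

\subsection{Conventions}
We write $X$ for the open subset $\cc^2$. A {\em morphism} of compactifications is a holomorphic map which is the identity on $X$. A compact curve on a normal surface is {\em contractible} if some proper holomorphic map onto a normal surface sends it to a finite set and is an isomorphism elsewhere. This property depends only on a neighborhood of the curve.

\section{Background} \label{background}

\subsection{Theory of surfaces}
Besides resolution of singularities, Castelnuovo's criterion, the adjunction formula and the definition of toric surfaces, we use the following standard facts (see \cite{bhpv}). Let $f: Y' \to Y$ be a bimeromorphic holomorphic map of compact normal surfaces.
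\begin{itemize}
\item[(S1)] (Zariski) The fibers of $f$ are connected and $f_*\mathcal{O}_{Y'} = \mathcal{O}_Y$. Hence a holomorphic map on $Y'$ which is constant on $f^{-1}(Q)$ descends to a holomorphic map near $Q$. In particular the germ $(Y,Q)$ is determined by the subset $f^{-1}(Q)$ of $Y'$.
\item[(S2)] If $Y$ and $Y'$ are non-singular, then $f$ is a composition of point blow-ups, and it factors through the blow-up of any point to which it contracts a curve.
\item[(S3)] (Grauert \cite{grauert}) A compact curve on a non-singular surface is contractible iff the intersection matrix of its components is negative definite.
\end{itemize}

Like \cite{mondal-1}, we start from the theorem of Kodaira and Morrow, applied to a resolution of $\bar X$. Its only role is to pass from the analytic setting to blow-ups of $\pp^2$; for algebraic compactifications of the affine plane it holds by definition.

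\begin{thm}[{\cite{kodaira}, \cite{morrow}; see also \cite{ramanujam}}] \label{kodaira-morrow}
For every compactification $\bar X$ of $X$ there is a biholomorphism $(x,y): X \to \cc^2$ such that $[1:x:y]$ extends to a bimeromorphic map $\bar X \dashrightarrow \pp^2$.
\end{thm}

\subsection{Comparison with $\pp^2$}
Fix $\bar X$ and $C_1, \ldots, C_k$ as in Theorem \ref{main}, and $(x,y)$ as in Theorem \ref{kodaira-morrow}. We may assume that the line at infinity $L_\infty \subset \pp^2$ corresponds to none of the $C_j$. Indeed, if we use the coordinates $(x, y + x^n)$ instead, then $y$ has a pole of order $n$ along the new line at infinity, and we can take $n$ larger than its pole order along every $C_j$.

\begin{notation} \label{setup}
Resolving the graph of $\bar X \dashrightarrow \pp^2$ gives a non-singular compactification $\tilde X$ and morphisms
\[
\bar X \xleftarrow{\ \sigma\ } \tilde X \xrightarrow{\ \pi\ } \pp^2 .
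\]
By (S2), $\pi$ is a composition of blow-ups of points at infinity. Hence $D := \tilde X \setminus X$ consists of non-singular rational curves with normal crossings, and its dual graph is a tree. Let $L, E_1, \ldots, E_k \subset D$ be the strict transforms of $L_\infty, C_1, \ldots, C_k$. By our choice of coordinates $\sigma$ contracts $L$ to a point, which we call $P$.
\end{notation}

The components of $D$ other than $L$ are the exceptional curves of $\pi$, so that
\begin{equation} \label{negative}
\text{the intersection matrix of the components of $D$ other than $L$ is negative definite.} \tag{$*$}
\end{equation}

\begin{lemma} \label{contractible}
If a union $A$ of some of the $C_j$ does not contain $P$, then $A$ is contractible.
\end{lemma}

\begin{proof}
The curve $\sigma^{-1}(A)$ does not contain $L$, so it is contractible by \eqref{negative} and (S3). By (S1) its contraction descends to a neighborhood of $A$.
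\end{proof}

\section{Branches at infinity} \label{branch-section}

\begin{defn}
Let $E \neq L$ be a component of $D$. The {\em branch} $B_E(z)$ at a point $z \in E$ is the connected component of $\{z\} \cup \overline{D \setminus E}$ which contains $z$. Since $D$ is a tree, the branches at different points of $E$ are disjoint, and exactly one of them contains $L$. We denote the corresponding point of $E$ by $p_E$, and put $E^\circ := E \setminus \{p_E\} \cong \cc$.
\end{defn}

\begin{lemma} \label{fibers}
Let $f: \tilde X \to Y$ be a morphism of compactifications which does not contract $E$, and let $z \in E$. Then the fiber of $f$ through $z$ is contained in $B_E(z)$. It equals $B_E(z)$ if $f(E)$ is the only curve at infinity through $f(z)$.
\end{lemma}

\begin{proof}
By (S1) the fiber is either $\{z\}$ or a connected union of components of $D$ other than $E$. This gives the inclusion. Let $A$ be the union of the curves at infinity on $Y$ other than $f(E)$. The set $f(B_E(z))$ is connected and lies in the union of $A$ and a finite set. If $f(z) \notin A$, it is therefore the single point $f(z)$.
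\end{proof}

\begin{lemma} \label{chart}
For each component $E \neq L$ of $D$ there is a morphism of compactifications $\tau: \tilde X \to Y$ such that
\begin{enumerate}
\item \label{chart-iso} $\tau$ maps $E$ isomorphically onto its image;
\item \label{chart-alone} no curve at infinity other than $\tau(E)$ meets $\tau(E^\circ)$;
\item \label{chart-sing} $Y$ has at most one singular point on $\tau(E^\circ)$, and it is a cyclic quotient singularity.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $\pp^2$, blow up the image of $E$ for as long as this image is a point. By (S2), $\tilde X$ dominates each surface so obtained, and the process stops. Call a center {\em free} if it lies on only one curve at infinity. The first center is free. Let $q$ be the last free center, $S$ the surface on which it lies, and $(u,v)$ local coordinates at $q$ in which $S \setminus X$ is $\{u = 0\}$.

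Every later center is a node of the total transform of $\{u = 0\}$. By induction, the blow-ups from $q$ onwards are therefore toric in the coordinates $(u,v)$. Thus $E$ corresponds to a ray of a subdivision of the positive quadrant, spanned by a pair $(a,b)$ of coprime positive integers. This subdivision refines the fan with rays $(1,0)$, $(a,b)$, $(0,1)$, which defines the weighted blow-up $Y \to S$ of $q$ with weights $(a,b)$. So $\pi$ factors through a morphism $\tau: \tilde X \to Y$, which maps $E$ birationally onto the exceptional curve $\bar E \cong \pp^1$ of $Y \to S$. This proves \eqref{chart-iso}.

The only other curve at infinity which meets $\bar E$ is the strict transform of $\{u = 0\}$, and it does so at a single point $\bar p$. We have $\tau(p_E) = \bar p$, since otherwise $\tau$ would contract $B_E(p_E) \supset L$ by Lemma \ref{fibers}, whereas $\pi$ does not contract $L$. This proves \eqref{chart-alone}. Finally, $\bar E \setminus \{\bar p\}$ lies in the toric chart
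\[
\cc^2/\mu_a, \qquad \zeta \cdot (s,t) = (\zeta s, \zeta^{-b} t), \qquad (u,v) = (s^a, s^b t),
\]
where $\mu_a$ is the group of $a$-th roots of unity. The action is free away from the origin, which proves \eqref{chart-sing}.
\end{proof}

We now transfer this information to $\bar X$. Put $P_j := \sigma(p_{E_j}) \in C_j$.

\begin{prop} \label{structure}
For each $j$ the following hold.
\begin{enumerate}
\item \label{str-line} $C_j \setminus \{P_j\} \cong \cc$.
\item \label{str-meet} $C_i \cap C_j \subseteq \{P_i, P_j\}$ for all $i \neq j$.
\item \label{str-sing} $\bar X$ has at most one singular point on $C_j \setminus \{P_1, \ldots, P_k\}$, and it is a cyclic quotient singularity.
\item \label{str-P} If $P \in C_j$, or if $P_j$ lies on no other $C_i$, then $P_j = P$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $E := E_j$, and take $\tau: \tilde X \to Y$ from Lemma \ref{chart}. By Lemma \ref{fibers}, $\sigma$ is injective on $E$. By the same lemma, for $z \in E^\circ$ the fiber of $\tau$ through $z$ is $B_E(z)$, and it contains the fiber of $\sigma$ through $z$.

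\eqref{str-line} By (S1), $\tau$ descends to a holomorphic map $h$ on a neighborhood of $C_j \setminus \{P_j\}$. Then $(\tau|_E)^{-1} \circ h$ is a holomorphic inverse of $\sigma: E^\circ \to C_j \setminus \{P_j\}$.

\eqref{str-meet} Suppose $\sigma(z_i) = \sigma(z_j)$ with $z_i \in E_i$ and $z_j \in E_j$. By Lemma \ref{fibers}, $B_{E_i}(z_i)$ contains $z_j$, and hence $E_j$. Likewise $B_{E_j}(z_j)$ contains $E_i$. Since $D$ is a tree, these two branches cover $D$. One of them contains $L$, so $z_i = p_{E_i}$ or $z_j = p_{E_j}$.

\eqref{str-sing} A point of $C_j \setminus \{P_1, \ldots, P_k\}$ has the form $\sigma(z)$ with $z \in E^\circ$, and by \eqref{str-meet} it lies on no other $C_i$. So $\sigma$ and $\tau$ have the same fiber $B_E(z)$ through $z$, and $(\bar X, \sigma(z)) \cong (Y, \tau(z))$ by (S1). Now apply Lemma \ref{chart}\eqref{chart-sing}.

\eqref{str-P} If $P = \sigma(z)$ with $z \in E$, then $L \subseteq B_E(z)$ by Lemma \ref{fibers}, so $z = p_E$. If $P_j$ lies on no other $C_i$, then the same lemma gives $\sigma^{-1}(P_j) = B_E(p_E) \supseteq L$.
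\end{proof}

\section{Adjunction at infinity} \label{adjunction-section}

\begin{lemma} \label{invariants}
Let $\tilde X \to V$ be a morphism onto a non-singular compactification with only one curve $C$ at infinity. Then $K_V^2 = 9$ and $|C^2| = 1$.
\end{lemma}

\begin{proof}
To a non-singular compactification attach two numbers: the sum of $K^2$ and the number of curves at infinity, and the absolute value of the determinant of the intersection matrix of these curves. Blowing up a point at infinity changes neither. Indeed, it lowers $K^2$ by one, and it replaces the lattice of divisors at infinity by its orthogonal sum with $\zz e$, where $e^2 = -1$. By (S2) the two numbers are the same for $V$, $\tilde X$ and $\pp^2$, so they are $10$ and $1$.
\end{proof}

\begin{prop} \label{adjunction}
Suppose that $\bar X$ is non-singular at $P$ and that $C_j$ is the only curve at infinity through $P$. Then $C_j$ is non-singular at $P$.
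\end{prop}

\begin{proof}
Contract $\sigma^{-1}(P)$ on $\tilde X$. The resulting surface agrees with $\bar X$ near $P$ and with $\tilde X$ elsewhere, so it is non-singular. Next blow down $(-1)$-curves at infinity which do not pass through $P$, until none is left. We obtain a morphism $\rho: \tilde X \to V$ onto a non-singular compactification which still agrees with $\bar X$ near $P = \rho(L)$. Let $C, R_1, \ldots, R_m$ be its curves at infinity, where $C$ corresponds to $C_j$ and no $R_i$ contains $P$. Write the divisor of $dx \wedge dy$ on $V$ as
\[
K = cC + \sum_i c_i R_i .
\]
We make three observations.

\smallskip
(i) {\em $c \leq -1$.} Otherwise $dx \wedge dy$ would be holomorphic near $P$, and its pullback to $\tilde X$ would be holomorphic along $L$. But it has a triple pole along $L$.

\smallskip
(ii) {\em $K \cdot R_i \geq 0$ for all $i$.} The divisor $\rho^*R_i$ does not involve $L$, so $R_i^2 = (\rho^*R_i)^2 < 0$ by \eqref{negative}. As $R_i$ is not a $(-1)$-curve, adjunction gives $K \cdot R_i = 2p_a(R_i) - 2 - R_i^2 \geq 0$.

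\smallskip
(iii) {\em There is a curve $\Lambda$ with $\Lambda \cdot C > 0$ and $\Lambda \cdot R_i = 0$ for all $i$, which is linearly equivalent to a divisor $dC + \sum_i d_iR_i$ with all coefficients positive.} Let $\ell \subset \pp^2$ be a general line. Then $\pi^*\ell$ is an irreducible curve which meets $D$ only at a point of $L$. So $\Lambda := \rho_*\pi^*\ell$ meets $V \setminus X$ exactly at $P$. It is linearly equivalent to $\rho_*\pi^*L_\infty$, and every component of $D$ has positive coefficient in $\pi^*L_\infty$.

\smallskip
Now compute $(K + C) \cdot \Lambda$, first by expanding $K$, and then by expanding $\Lambda$ and using adjunction:
\[
(c+1)\,(C \cdot \Lambda) \;=\; d\,\bigl(2p_a(C) - 2\bigr) + \sum_i d_i\,(K \cdot R_i) + \sum_i d_i\,(C \cdot R_i).
\]
Suppose that $C$ is singular, so that $p_a(C) \geq 1$. Then every term on the right is non-negative, while the left side is non-positive. Hence $c = -1$ and $C \cdot R_i = 0$ for all $i$. Since $V \setminus X = \rho(D)$ is connected, $m = 0$. Thus $K = -C$ and $K^2 = C^2$, which contradicts Lemma \ref{invariants}.
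\end{proof}

\section{Singular points and curves at infinity} \label{proof-section}

\begin{proof}[Proof of Theorem \ref{main}]
We keep Notation \ref{setup}. All singular points of $\bar X$ lie at infinity, so Proposition \ref{structure}\eqref{str-sing} shows that
\begin{equation} \label{count}
\text{$\sing(\bar X) \setminus \{P_1, \ldots, P_k\}$ consists of at most $k$ points, all cyclic quotient singularities.} \tag{$**$}
\end{equation}

\smallskip
\noindent{\bf Assertion \eqref{bound}:} This is immediate from \eqref{count}.

\smallskip
\noindent{\bf Assertion \eqref{sandwich}:} Let $Q \neq P$ be a singular point of $\bar X$. The connected curve $\sigma^{-1}(Q)$ does not contain $L$, so $\pi$ maps it to a point. Let $U$ be obtained from $\tilde X$ by contracting this curve. By (S1), the germ $(\bar X, Q)$ occurs on $U$, and $\pi$ factors as $\tilde X \to U \to \pp^2$. Thus $Q$ is sandwiched.

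\smallskip
\noindent{\bf Assertion \eqref{curves}:} Proposition \ref{structure}\eqref{str-line} gives \eqref{curves-a}. Let $Q$ be a singular point of $C_j$ which lies on no other $C_i$. Then $Q = P_j = P$ by parts \eqref{str-line} and \eqref{str-P} of that proposition. So $C_j$ is the only curve at infinity through $P$, and this determines $j$. By Proposition \ref{adjunction}, $\bar X$ is singular at $Q$. By Lemma \ref{contractible}, $\bigcup_{i \neq j} C_i$ is contractible, and so is each $C_i$ with $i \neq j$. This proves \eqref{curves-b}.

\smallskip
\noindent{\bf Assertion \eqref{minimal}:} If $\bar X$ is minimal, then every $C_j$ contains $P$ by Lemma \ref{contractible}. Hence $P_1 = \cdots = P_k = P$ by Proposition \ref{structure}\eqref{str-P}. Parts \eqref{str-meet} and \eqref{str-line} of that proposition now give \eqref{minimal-a} and \eqref{minimal-b}. Statement \eqref{count} gives \eqref{minimal-c} and \eqref{minimal-d}, and with them the bound $k+1$.
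\end{proof}

\end{document}
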